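\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\ot}{\otimes}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Ctw}{\mathcal{C}^{\mathrm{tw}}}
\newcommand{\ve}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Cotor}{\operatorname{Cotor}}
\newcommand{\gr}{\operatorname{gr}}

\begin{document}

\title[Hopf cyclic cohomology in arbitrary braided categories]{Hopf Cyclic Cohomology with Coefficients in Arbitrary Braided Monoidal Categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
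We associate a para-cocyclic object to every module coalgebra over a braided Hopf algebra, with coefficients in a braided anti-Yetter-Drinfeld module. The ambient category need not be symmetric, rigid or additive, and the antipode need not be invertible. We show that our coefficients classify the linear trace structures on the balanced tensor product, and we determine when the Connes-Moscovici object is cocyclic. For a connected graded braided Hopf algebra in characteristic zero we construct a spectral sequence from a version of $\Tor$ to periodic Hopf cyclic cohomology. It computes this cohomology for braided tensor algebras and for the nilpotent parts of generic quantum groups.
\end{abstract}

\maketitle

\section{Introduction}

Connes and Moscovici \cite{cm} attached a cocyclic module to a Hopf algebra with a modular pair in involution. They showed that for an enveloping algebra its periodic cohomology is Lie algebra homology. Hajac, Khalkhali, Rangipour and Sommerh\"auser \cite{hkrs} enlarged the theory to triples $(H,C,M)$, where $C$ is an $H$-module coalgebra and $M$ is a stable anti-Yetter-Drinfeld module.

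Khalkhali and Pourkia \cite{kp} carried these constructions into braided monoidal categories. For a symmetric braiding they obtain a cocyclic object for every triple \cite[Theorem 3.6]{kp}. For a general braiding they obtain a para-cocyclic object when $C=H$ and $M$ is a modular pair in involution \cite[Theorem 7.1]{kp}, and they leave general triples open. Pourkia \cite{pou} later observed that the symmetric proofs only need the double braiding to be trivial on the objects involved. Bartulovi\'c \cite{bar} treated arbitrary modular pairs and computed the powers of their cyclic operator. The most general result we know of is due to Shapiro \cite{sha}, who determined the coefficients when the category is linear and \emph{rigid} and the antipode is invertible. Rigidity requires $H$ to have a dual, which tensor algebras and quantized enveloping algebras do not.

In this paper we remove these restrictions. Theorem \ref{main} gives a para-cocyclic object for every triple in every braided monoidal category, with a formula for $\tau_n^{n+1}$. The coefficients carry one piece of structure that can be ignored in the symmetric case, which we call a \emph{rotation}. Some such structure is unavoidable: no choice of crossings makes the formulas of \cite[Theorem 3.6]{kp} work in general (Proposition \ref{nogo}). Moreover, our coefficients account for all linear trace structures on $M\ot_H-$ (Theorem \ref{classification}). When $C=H$ no extra data are needed, and if the antipode is invertible then every Yetter-Drinfeld module is a coefficient (Example \ref{yd}).

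We then compute the resulting cohomology. Our main result here is Theorem \ref{tor}, a braided counterpart of the theorem on enveloping algebras. Periodic Hopf cyclic cohomology is defined from the cobar complex of the \emph{coalgebra} $H$. We show that, for connected graded $H$ in characteristic zero, it is the limit of a spectral sequence starting from the homology of the \emph{algebra} $H$. We have not found this statement in the literature even for ordinary Hopf algebras. It implies, for example, that $HP^0(T(V))=k$ and $HP^1(T(V))=V$ for every Yetter-Drinfeld module $V$.

Section \ref{rotations} introduces rotations and twists. Section \ref{triples} constructs the para-cocyclic object of a triple and classifies the coefficients. In Section \ref{cmsection} we take $C=H$ and decide when the object is cocyclic. Section \ref{connected} contains the spectral sequence, and Section \ref{examples} the computations.

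Several ideas come from earlier work. Up to conventions, an invertible rotation in a rigid category is an object of the anti-centre used in \cite{sha}, and Proposition \ref{descent} and Theorem \ref{classification} are versions without duals of Shapiro's results. Cyclic objects are derived from traces in \cite{bs,hks,kal}, and twists enter braided cyclic theory in \cite{am}. The Karoubi operator and the harmonic decomposition are due to Dwyer and Kan \cite{dk} and Cuntz and Quillen \cite{cq}; see \cite{get} for the paracyclic case and \cite{cra} for Hopf algebras. The appearance of $\Tor$ reflects the cyclic duality of \cite{kr}.

\section{Rotations and twists in braided monoidal categories}\label{rotations}

Let $\cC$ be a strict braided monoidal category with unit $I$ and braiding $\psi$, and let $(H,m,\eta,\Delta,\ve,S)$ be a Hopf algebra in $\cC$. As in \cite{kp}, we write $(f,g)$ for $f\ot g$, $X^n$ for $X^{\ot n}$, and $1$ for an identity morphism. We put $\mu_{X,Y}=\psi_{Y,X}\psi_{X,Y}$. Recall from \cite{maj} that
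\begin{equation}\label{anti}
Sm=m\psi(S,S),\qquad \Delta S=\psi(S,S)\Delta .
\end{equation}

\begin{definition}
A \emph{rotation} on an object $W$ is a family $r_{X,W}:X\ot W\to W\ot X$, natural in $X$, such that $r_{I,W}=1$ and
\begin{equation}\label{rot}
r_{X\ot Y,W}=(r_{X,W},1_Y)(1_X,r_{Y,W})(\mu_{X,Y},1_W).
\end{equation}
A morphism $f:W\to W'$ between objects with rotations is \emph{rotational} if $(f,1_X)r_{X,W}=r_{X,W'}(1_X,f)$ for all $X$.
\end{definition}

For any object $Y$, a rotation on $W$ extends to $W\ot Y$ and $Y\ot W$ by
\[
r_{X,W\ot Y}=(1_W,\psi_{X,Y})(r_{X,W},1_Y),\qquad r_{X,Y\ot W}=(1_Y,r_{X,W})(\psi_{X,Y},1_W).
\]
The tensor product of a rotational morphism with any morphism is rotational. We set
\[
E_{W,X}=r_{X,W}\psi_{W,X}:W\ot X\to W\ot X .
\]
Thus $f$ is rotational exactly when $(f,1_X)E_{W,X}=E_{W',X}(f,1_X)$ for all $X$.

\begin{lemma}\label{rotlemma}
Let $W$ have a rotation.
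\begin{enumerate}
\item[(a)] The morphism $\psi_{W,Y}$ is rotational.
\item[(b)] $r_{X\ot Y,W}=r_{Y,W\ot X}\,r_{X,Y\ot W}$. For a natural family $r$, this identity is equivalent to \eqref{rot}.
\item[(c)] $r_{Y\ot X,W}(1_Y,\psi_{W,X})=E_{W\ot Y,X}(r_{Y,W},1_X)$.
\item[(d)] The morphism $r_{Y,W}$ is rotational.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The two composites to be compared are $(1_Y,r_{X,W})\psi_{X\ot W,Y}$ and $\psi_{W\ot X,Y}(r_{X,W},1_Y)$. They agree by naturality of $\psi$ alone.

(b) Put $r'_{X,Y}=(r_{X,W},1)(1,r_{Y,W})$. The right side is $(1,\psi_{Y,X})r'_{Y,X}(\psi_{X,Y},1)$. By naturality the left side is $(1,\psi_{Y,X})r_{Y\ot X,W}(\psi_{Y,X}^{-1},1)$. Their equality is \eqref{rot} for the pair $(Y,X)$.

(c) By (b) and (a), the left side is
\[
r_{X,W\ot Y}(\psi_{W,X},1_Y)\,r_{Y,W\ot X}=r_{X,W\ot Y}\,\psi_{W\ot Y,X}(r_{Y,W},1_X).
\]

(d) By \eqref{rot} and naturality,
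\[
r_{X\ot Y,W}=(1,\mu_{X,Y})r'_{X,Y}=(1,\psi_{Y,X})\,r_{X,W\ot Y}(1_X,r_{Y,W}).
\]
By (b) it also equals $(1,\psi_{Y,X})(r_{Y,W},1_X)\,r_{X,Y\ot W}$.
\end{proof}

\begin{example}\label{twist}
A \emph{twist} on $\cC$ is a natural endomorphism $\theta$ of the identity functor with $\theta_I=1$ and
\begin{equation}\label{tw}
\theta_{X\ot Y}=\mu_{X,Y}(\theta_X,\theta_Y).
\end{equation}
This is the same as a rotation on $I$. It gives every object the rotation $r_{X,W}=\psi_{X,W}(\theta_X,1)$. Every morphism is then rotational, and $E_{W,X}=\mu_{W,X}(1,\theta_X)$.

Every braided category $\cC$ gives rise to a braided category $\Ctw$ with a twist. Its objects are pairs $(X,\theta_X)$ with $\theta_X$ any endomorphism of $X$, its morphisms are those commuting with these endomorphisms, and its tensor product is defined by \eqref{tw}. By \eqref{anti}, $(H,S^2)$ is always a Hopf algebra in $\Ctw$.
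\end{example}

We write $\phi$ for actions. If $X$ and $Y$ are left $H$-modules, the braided tensor product algebra $H\ot H$ acts on $X\ot Y$ by
\[
g_{X,Y}=(\phi_X,\phi_Y)(1_H,\psi_{H,X},1_Y),
\]
and $H$ acts diagonally by $\phi_{X\ot Y}=g_{X,Y}(\Delta,1)$. A module is \emph{trivial} if $H$ acts through $\ve$, and $X_0$ denotes the object $X$ with the trivial action. The morphism $\phi_X:H\ot X_0\to X$ is $H$-linear, and so is $\psi_{X,V}$ when $V$ is trivial.

Let $M$ be a right $H$-module. A morphism $u$ out of $M\ot X$ is \emph{balanced} if $u(\phi_M,1)=u(1,\phi_X)$. We write $\pi:M\ot X\to F(X)=M\ot_HX$ for the universal balanced morphism, and we assume that it exists wherever it is used. For a left module $Z$ put
\begin{align*}
\iota&=(1_M,\eta,1_Z):M\ot Z\to M\ot H\ot Z,\\
p&=(\phi_M,\phi_Z)(1_M,1_H,S,1_Z)(1_M,\Delta,1_Z):M\ot H\ot Z\to M\ot Z.
\end{align*}

\begin{lemma}\label{split}
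The morphism $p$ is balanced and $p\iota=1$. If $U$ is any object and $u$ is a morphism out of $M\ot H\ot Z\ot U$ with $u(\phi_M,1)=u(1_M,\phi_{H\ot Z},1_U)$, then $u=u(\iota p,1_U)$. In particular $F(H\ot Z)=M\ot Z$ always exists, with $\pi=p$.
\end{lemma}

\begin{proof}
The $H$-linear morphism $\phi_{H\ot Z}(1_H,\eta,1_Z):H\ot Z_0\to H\ot Z$ has the inverse $\omega=(1,\phi_Z)(1,S,1)(\Delta,1)$, and $p=(\phi_M,1)(1_M,\omega)$. This gives the first two claims. Finally,
\[
u=u\bigl(1_M,\phi_{H\ot Z}(1_H,\eta,1_Z)\omega,1_U\bigr)=u(\phi_M,\eta,1)(1_M,\omega,1_U)=u(\iota p,1_U).\qedhere
\]
\end{proof}

\section{The para-cocyclic object of a braided triple $(H,C,M)$}\label{triples}

Let $M$ be an object with a rotation, a rotational right action $\phi_M$, and a rotational left coaction $\rho:M\to H\ot M$. For left modules $X$ and $Y$ define
\begin{align}
c_X&=(\phi_X,1_M)(1_H,\psi_{M,X})(\rho,1_X):M\ot X\to X\ot M,\notag\\
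e_X&=r_{X,M}\,c_X,\notag\\
t_{X,Y}&=r_{X,M\ot Y}(c_X,1_Y)=(1_M,\psi_{X,Y})(e_X,1_Y).\label{tdef}
\end{align}
Thus $t_{X,Y}$ maps $M\ot X\ot Y$ to $M\ot Y\ot X$. We also put
\[
\lambda=r_{H,M}\rho,\qquad \varsigma=\phi_M\lambda,\qquad \gamma=(c_H,1_H)(1_M,\Delta).
\]

\begin{definition}\label{ayddef}
We call $M$ a \emph{braided anti-Yetter-Drinfeld (AYD) module} if
\begin{equation}\label{ayd}
\lambda\,\phi_M=p\;r_{H,M\ot H}\,\gamma\;:\;M\ot H\to M\ot H.
\end{equation}
\end{definition}

In a symmetric category with $r=\psi$, condition \eqref{ayd} reads
\[
(xh)_{(0)}\ot(xh)_{(-1)}=x_{(0)}h^{(2)}\ot S(h^{(3)})x_{(-1)}h^{(1)},
\]
and $\varsigma=1$ is stability. So in that case we recover \cite[Definition 3.1]{kp}. For other braidings the two definitions differ. We do not impose stability.

\begin{definition}
A \emph{trace structure} on $F$ is a family $\wt t_{X,Y}:F(X\ot Y)\to F(Y\ot X)$, natural in the left modules $X$ and $Y$, such that
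\begin{equation}\label{trace}
\wt t_{I,Y}=1,\qquad \wt t_{X\ot Y,Z}=\wt t_{Y,Z\ot X}\,\wt t_{X,Y\ot Z}.
\end{equation}
\end{definition}

\begin{proposition}\label{descent}
The following are equivalent:
\begin{enumerate}
\item[(i)] $M$ is an AYD module;
\item[(ii)] $u\,t_{X,Y}$ is balanced for all $X$, $Y$ and all balanced $u$;
\item[(iii)] $p\,t_{H,H}$ is balanced.
\end{enumerate}
In this case $t$ induces a trace structure $\wt t$ on $F$, and
\begin{equation}\label{fullturn}
\wt t_{X,I}\,\pi=\pi\,E_{M,X}(\varsigma,1_X).
\end{equation}
\end{proposition}

\begin{proof}
\textbf{Step 1: $t$ satisfies \eqref{trace}.} The family $c_X$ is natural in the module $X$. The comodule axioms give $c_I=1$ and $c_{X\ot Y}=(1_X,c_Y)(c_X,1_Y)$. By Lemma \ref{rotlemma}(a), each $c_Y$ is rotational. Hence, using Lemma \ref{rotlemma}(b),
\[
t_{Y,Z\ot X}\,t_{X,Y\ot Z}=r_{Y,M\ot Z\ot X}\,r_{X,Y\ot M\ot Z}\,(1_X,c_Y,1_Z)(c_X,1_Y,1_Z)=t_{X\ot Y,Z}.
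\]
Also $t_{I,Y}=1$, and $t$ is natural in both modules.

\textbf{Step 2: descent.} For $f:M\ot H\to H\ot M\ot H$ put
\[
\Phi(f)=r_{X,M\ot Y}\,(\phi_X,1_M,\phi_Y)(1_H,\psi_{M\ot H,X},1_Y)(f,1_X,1_Y).
\]
Let $f_0=(\rho\phi_M,\eta)$. Then
\begin{equation}\label{twosides}
t_{X,Y}(\phi_M,1_X,1_Y)=\Phi(f_0),\qquad t_{X,Y}(1_M,\phi_{X\ot Y})=\Phi(\gamma).
\end{equation}
The first equality is immediate. The second follows from
\[
c_X(1_M,\phi_X)=(\phi_X,1_M)\,c_{H\ot X_0}=(\phi_X,1_M)(1_H,\psi_{M,X})(c_H,1_X).
\]

Now put $W=M\ot H$. Since $r$ is natural and $(1_M,\phi_Y)$ is rotational,
\[
r_{X,M\ot Y}(\phi_X,1_M,\phi_Y)=(1_M,\phi_Y,\phi_X)(1_W,\psi_{H\ot X,Y})(r_{H\ot X,W},1_Y).
\]
Lemma \ref{rotlemma}(c) then gives
\[
\Phi(f)=(1_M,g_{Y,X})(1_{M\ot H^2},\psi_{X,Y})(E_{M\ot H^2,X},1_Y)(r_{H,M\ot H}f,1_X,1_Y).
\]
Let $u$ be balanced. As $g_{Y,X}$ is an action of $H\ot H$, we have $g_{Y,X}(\phi_{H^2},1)=\phi_{Y\ot X}(1_H,g_{Y,X})$. So Lemma \ref{split} applies to $u(1_M,g_{Y,X})$, which is therefore unchanged by composition with $(\iota p,1_{Y\ot X})$. The morphism $\iota p$ is rotational because $\phi_M$ is, so we may move it past $\psi_{X,Y}$ and $E_{M\ot H^2,X}$. It follows that $u\Phi(f)$ depends only on $p\,r_{H,M\ot H}f$.

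For $f=f_0$ this composite is $p\iota\lambda\phi_M=\lambda\phi_M$. For $f=\gamma$ it is the right side of \eqref{ayd}. By \eqref{twosides}, (i) implies (ii). Clearly (ii) implies (iii). For $X=Y=H$ the definition of $\Phi$ gives $\Phi(f)(1,\eta,\eta)=r_{H,M\ot H}f$, so (iii) implies (i).

\textbf{Step 3: the full turn.} Naturality of $r$ and Lemma \ref{rotlemma}(c) give
\begin{equation}\label{eform}
e_X=(1_M,\phi_X)\,E_{M\ot H,X}(\lambda,1_X).
\end{equation}
Since $\pi$ is balanced and $\phi_M$ is rotational,
\[
\pi e_X=\pi(\phi_M,1)E_{M\ot H,X}(\lambda,1)=\pi E_{M,X}(\varsigma,1).\qedhere
\]
\end{proof}

Let $C$ be a left $H$-module coalgebra. Put $C^n(C,M)=M\ot_HC^{n+1}$ and number the copies of $C$ from $0$ to $n$. We define $\tau_n$ on $C^n(C,M)$, faces $\delta_i:C^{n-1}(C,M)\to C^n(C,M)$ and degeneracies $\sigma_i:C^{n+1}(C,M)\to C^n(C,M)$ by
\begin{align*}
\tau_n&=\wt t_{C,C^n},\\
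\delta_i&=F(1_{C^i},\Delta_C,1_{C^{n-i-1}})\quad(0\le i<n),\qquad \delta_n=\tau_n\delta_0,\\
\sigma_i&=F(1_{C^{i+1}},\ve_C,1_{C^{n-i}})\quad(0\le i\le n).
\end{align*}
By a para-cocyclic object we mean one satisfying every relation of a cocyclic object other than $\tau_n^{n+1}=1$. We do not require $\tau_n$ to be invertible.

\begin{theorem}\label{main}
Let $H$ be a Hopf algebra in any braided monoidal category, $C$ an $H$-module coalgebra, and $M$ an AYD module. Then $(C^\bullet(C,M),\delta_i,\sigma_i,\tau_n)$ is a para-cocyclic object, and
\[
\tau_n^{n+1}\,\pi=\pi\,E_{M,C^{n+1}}(\varsigma,1).
\]
When they exist, the equalizers of $1$ and $\tau_n^{n+1}$ form a cocyclic object.
\end{theorem}

\begin{proof}
By \eqref{trace}, $\tau_n^j=\wt t_{C^j,C^{n+1-j}}$ for $j\le n+1$. The formula for $\tau_n^{n+1}$ is therefore \eqref{fullturn}.

Naturality of $\wt t$ in its second variable gives $\tau_n\delta_i=\delta_{i-1}\tau_{n-1}$ for $1\le i<n$, and $\tau_n\sigma_i=\sigma_{i-1}\tau_{n+1}$ for $1\le i\le n$. Naturality in the first variable, applied to $\Delta_C$, $(1_C,\ve_C)$ and $\ve_C$, gives
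\[
\tau_n\delta_n=\tau_n^2\delta_0=\delta_{n-1}\tau_{n-1},\qquad \sigma_n\tau_{n+1}^2=\tau_n\sigma_0,\qquad \sigma_n\tau_{n+1}=F(\ve_C,1).
\]
The last of these implies $\sigma_n\delta_{n+1}=1$.

The cosimplicial identities without a last face are the coalgebra axioms. For the others we have
\[
\delta_{n+1}\delta_i=\tau_{n+1}\delta_0\delta_i=\tau_{n+1}\delta_{i+1}\delta_0=\delta_i\delta_n .
\]
This holds first for $i<n$, and then for $i=n$ by the case $i=0$. Similarly $\sigma_j\delta_{n+1}=\tau_n\sigma_{j+1}\delta_0=\delta_n\sigma_j$ for $j<n$. Finally, $\tau_n^{n+1}=\wt t_{C^{n+1},I}$ commutes with all the operators, which gives the last assertion.
\end{proof}

\begin{remark}\label{twistedtriples}
Suppose that $H$ and $C$ lie in $\Ctw$. The proofs above use $r_{X,M}$ only when $X$ is a tensor product of copies of $H$ and of the modules being moved. They therefore apply, with $r_{X,M}=\psi_{X,M}(\theta_X,1)$, to any module and comodule $M$ in $\cC$. No twist is needed on $M$, nor on $Y$ in Step 2. We then have
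\[
\tau_n^{n+1}\pi=\pi\,\mu_{M,C^{n+1}}(\varsigma,\theta_{C^{n+1}}).
\]
If $\cC$ itself has a twist and $\varsigma=\theta_M$, then $\tau_n^{n+1}$ is the twist of $C^n(C,M)$. For a symmetric category with $\theta=1$ this is \cite[Theorem 3.6]{kp}.
\end{remark}

We next show that there are no other coefficients. Assume that the functors $-\ot V$ preserve the coequalizers $F(X)$, so that $F(X\ot V)=F(X)\ot V$ for trivial $V$. Call a trace structure \emph{linear} if
\[
\wt t_{X,Y\ot V}=F(1_Y,\psi_{X,V})(\wt t_{X,Y},1_V)\quad\text{for all trivial }V.
\]

\begin{theorem}\label{classification}
Let $M$ be a right $H$-module. Proposition \ref{descent} gives a bijection between
\begin{enumerate}
\item[(i)] the pairs $(r,\rho)$, with $r$ invertible, that make $M$ an AYD module, and
\item[(ii)] the linear trace structures on $M\ot_H-$ for which $\wt t_{V,H}$ is invertible for every trivial module $V$.
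\end{enumerate}
\end{theorem}

\begin{proof}
The trace structure of a pair $(r,\rho)$ is linear by \eqref{tdef}. It determines $e$, and hence $r$ and $\rho$, through
\begin{equation}\label{recover}
\wt t_{X,H}\,\pi(1_M,1_X,\eta)=\pi\iota\,e_X,\qquad r_{V,M}=e_{V_0}\psi_{M,V}^{-1},\qquad r_{H,M}\rho=e_H(1_M,\eta).
\end{equation}
Here $\pi\iota$ is an isomorphism by Lemma \ref{split}. For trivial $V$ we have $V\ot H\cong H\ot V$, so $\pi(1_M,1_V,\eta)$ is an isomorphism too. Thus $\wt t_{V,H}$ is invertible if and only if $e_V$ is. It remains to prove surjectivity.

Given $\wt t$ as in (ii), define $e$, $r$ and $\rho$ by \eqref{recover}. Put $\lambda=e_H(1_M,\eta)$ and $t_{X,Y}=(1_M,\psi_{X,Y})(e_X,1_Y)$. Then $e_X$ is natural in the module $X$, and $t_{X,Y}$ is natural in $Y$ for all morphisms of $\cC$.

\textbf{Step 1: $t$ lifts $\wt t$.} By linearity,
\[
\wt t_{X,H\ot Y_0}\,\pi(1_M,1_X,\eta,1_Y)=\pi(1_M,1_H,\psi_{X,Y})(\iota e_X,1_Y).
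\]
Applying $F(\phi_Y,1_X)$ and using naturality gives $\wt t_{X,Y}\pi=\pi t_{X,Y}$. Now take $Z=H$ in \eqref{trace} and compose with $\pi(1,\eta)$. Since $\pi\iota$ is invertible, we obtain
\begin{equation}\label{emult}
e_I=1,\qquad e_{X\ot Y}=t_{Y,X}\,t_{X,Y}.
\end{equation}

\textbf{Step 2: the rotation and the action.} Let $V$ and $V'$ be trivial. Then $t_{V,Y}=r_{V,M\ot Y}(\psi_{M,V},1_Y)$. By \eqref{emult} and the computation in Lemma \ref{rotlemma}(a),
\[
r_{V\ot V',M}\,\psi_{M,V\ot V'}=r_{V',M\ot V}\,r_{V,V'\ot M}\,\psi_{M,V\ot V'}.
\]
So $r$ is a rotation, by Lemma \ref{rotlemma}(b).

The morphism $p\,t_{V,H}$ is balanced by Step 1, and here $p=(\phi_M,1_V)$. Composing the balancing identity with $(1_M,1_H,1_V,\eta)$ gives
\[
E_{M,V}(\phi_M,1_V)=(\phi_M,1_V)E_{M\ot H,V}.
\]
Hence $\phi_M$ is rotational.

\textbf{Step 3: the coaction.} For trivial $V$, \eqref{emult} gives
\begin{align*}
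e_{H\ot V}(1_M,\eta,1_V)&=E_{M\ot H,V}(\lambda,1_V),\\
e_{V\ot H}(1_M,1_V,\eta)&=(1_M,\psi_{H,V})(\lambda,1_V)E_{M,V}.
\end{align*}
Naturality of $e$ for $\psi_{H,V}$ now shows that $\lambda$ is rotational. By Lemma \ref{rotlemma}(d), so is $\rho$. Naturality of $e$ for $\phi_X:H\ot X_0\to X$ gives \eqref{eform}, that is, $e_X=r_{X,M}c_X$. Naturality for $\ve$ gives $(\ve,1)\rho=1$. Naturality for $\Delta$, with \eqref{emult}, gives
\[
(1_M,\Delta)\lambda=(1_M,\psi_{H,H})(\lambda,1_H)\lambda .
\]
The left side is $r_{H^2,M}(\Delta,1)\rho$. The right side is $r_{H,M\ot H}\,r_{H,H\ot M}(1,\rho)\rho=r_{H^2,M}(1,\rho)\rho$. So $\rho$ is a coaction.

Finally $p\,t_{H,H}$ is balanced by Step 1, so $M$ is an AYD module by Proposition \ref{descent}.
\end{proof}

One might hope to avoid rotations by choosing the crossings in the formulas of \cite{kp} differently. This already fails for $H=M=I$.

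\begin{proposition}\label{nogo}
Let $\cC$ be the category of $\mathbb Z$-graded vector spaces with $\psi(v\ot w)=q^{|v||w|}w\ot v$, where $q$ is not a root of unity. There is a coalgebra $C$ in $\cC$ such that no para-cocyclic structure on $C^{\bullet+1}$ has $\delta_0=(\Delta_C,1)$ and has $\tau_1$, $\tau_2$ given by braids lifting the cyclic permutations.
\end{proposition}

\begin{proof}
Let $C$ have basis $x_i$ of degree $i\ge0$, with $\Delta x_n=\sum_{i+j=n}x_i\ot x_j$. We have $\tau_1=\psi^a$ with $a$ odd. As $\tau_2$ lifts a $3$-cycle, $\tau_2^3$ acts on $x_i\ot x_j\ot x_l$ by $q^{a'(ij+il+jl)}$ for some integer $a'$. The para-cocyclic relations imply $\tau_2^3\delta_0=\delta_0\tau_1^2$. Therefore $a'(ij+il+jl)=2a(i+j)l$ for all $i,j,l\geq0$. Taking $l=0$ gives $a'=0$, and then $a=0$, a contradiction.
\end{proof}

\section{The braided Connes-Moscovici object with coefficients}\label{cmsection}

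We now take $C=H$, acting on itself by multiplication, and write $C^n(H,M)$ for the resulting object.

\begin{theorem}\label{cm}
For every AYD module $M$ we have $C^n(H,M)=M\ot H^n$. The degeneracy $\sigma_i$ applies $\ve$ to the $(i+1)$st copy of $H$, and
\begin{align*}
\delta_i&=\begin{cases}(1_M,\eta,1_{H^{n-1}})&i=0,\\ (1_M,1_{H^{i-1}},\Delta,1_{H^{n-i-1}})&0<i<n,\\ (1_M,\psi_{H,H^{n-1}})(\lambda,1_{H^{n-1}})&i=n,\end{cases}\\
\tau_n&=p\,(1_M,\psi_{H,H^n})(\lambda,1_{H^n}),\qquad\quad \tau_n^{n+1}=E_{M,H^n}(\varsigma,1_{H^n}).
\end{align*}
The following are equivalent:
\begin{enumerate}
\item[(i)] $C^\bullet(H,M)$ is cocyclic;
\item[(ii)] $\tau_n^{n+1}=1$ for $n=0,1,2$;
\item[(iii)] $\varsigma=1$, $E_{M,H}=1$ and $(1_M,\psi_{H,H}^2)=1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Identify $M\ot H^n$ with $F(H^{n+1})$ by $\pi\iota$, as in Lemma \ref{split}. The formulas follow from Theorem \ref{main} and $e_H(1,\eta)=\lambda$.

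The conditions $\tau_0=1$ and $\tau_1^2=1$ together say that $\varsigma=1$ and $E_{M,H}=1$. Assume that they hold. By Lemma \ref{rotlemma}(c),
\[
E_{M,X\ot H}=E_{M\ot X,H}(E_{M,X},1_H),
\]
and by definition
\[
E_{M\ot X,H}=(1_M,\psi_{H,X})(E_{M,H},1_X)(1_M,\psi_{X,H})=(1_M,\mu_{X,H}).
\]
So $\tau_n^{n+1}$ is $1_M$ tensored with the full twist on $n$ strands. In particular $\tau_2^3=(1_M,\psi_{H,H}^2)$. If this is the identity, conjugation by $\psi_{M,H^i}$ shows that the square of each elementary braid acts trivially on $M\ot H^n$. Then every pure braid acts trivially.
\end{proof}

For $r=\psi$, condition (iii) shows that the sufficient conditions of \cite{pou} are also necessary, up to tensoring with $M$.

We now give examples of coefficients. Let $\delta:H\to I$ be a character and $\sigma:I\to H$ a co-character. Put $\wt S=(\delta,S)\Delta$, and let $L_\sigma$ and $R_\sigma$ denote left and right multiplication by $\sigma$.

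\begin{proposition}\label{pairs}
Let $\theta_H=L_\sigma^{-1}R_\sigma\wt S^2$. Then $(H,\theta_H)$ is a Hopf algebra in $\Ctw$. The object $I$, with action $\delta$ and coaction $\sigma$, is an AYD module over it, and
\[
\tau_n=\phi_{H^n}(\wt S,1_{H^{n-1}},\sigma),\qquad \tau_n^{n+1}=\delta\sigma\cdot(\psi_{H^{n-1},H})^n(\theta_H,\dots,\theta_H)\qquad(n\ge1).
\]
\end{proposition}

\begin{proof}
By \eqref{anti}, $\wt S^2=S^2(\delta,1,\delta S)(\Delta,1)\Delta$. So $\theta_H$ is the composite of $S^2$ with two bialgebra automorphisms, which proves the first claim. It also shows that $\theta_H\sigma=\sigma$ and $\delta\theta_H=\delta$.

Here $\lambda=\sigma$, $p=m(\wt S,1)$ and $\gamma=(L_\sigma,1)\Delta$, and $\theta_HL_\sigma=R_\sigma\wt S^2$. We use the identities $\wt Sm=m\psi(\wt S,\wt S)$ \cite[Section 4]{kp} and $m(\wt S,1)\Delta=\eta\delta$. The right side of \eqref{ayd} is
\[
R_\sigma\,m\psi(\wt S^2,\wt S)\Delta=R_\sigma\wt S\,m(\wt S,1)\Delta=\sigma\delta ,
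\]
which is the left side. The formulas follow from Theorem \ref{cm} and \eqref{tw}.
\end{proof}

This recovers \cite[Theorems 7.1 and 7.3, Remark 7.4]{kp} and the $(n+1)$st powers computed in \cite{bar}. The involution condition of \cite{kp} says that $\theta_H=1$. By Proposition \ref{pairs} it forces
\[
m\psi_{H,H}^2=m,\qquad \psi_{H,H}^2\Delta=\Delta .
\]
It therefore fails for a tensor algebra $T(V)$ unless $\psi_{V,V}^2=1$. The next example, an abelian extension of the kind studied in \cite{som}, shows that it does not force $\psi_{H,H}^2=1$.

\begin{example}
Over a field of characteristic different from $2$, consider spaces graded by $2\times2$ matrices over $\mathbb F_2$, braided by the bicharacter $(-1)^{a_{11}a'_{22}+a_{12}a'_{21}}$. Let $H$ have basis $h_{x,y}$, for $x,y\in\mathbb F_2^2$, with $h_{x,y}$ of degree $(x_iy_j)$. Put
\[
h_{x,y}h_{x',y'}=\begin{cases}h_{x,y+y'}&x=x',\\0&x\ne x',\end{cases}\qquad
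\Delta h_{x,y}=\sum_{u+v=x}(-1)^{v_1u_2y_1y_2}h_{u,y}\ot h_{v,y}.
\]
Moving $h_{v,y}$ past $h_{u,y'}$ gives the sign $(-1)^{v_1u_2(y_1y_2'+y_2y_1')}$. This is exactly the sign that makes $\Delta$ multiplicative. The antipode is $Sh_{x,y}=(-1)^{x_1x_2y_1y_2}h_{x,y}$, so $(\ve,\eta)$ is a modular pair in involution. But $\psi^2=-1$ on $h_{(1,0),(1,0)}\ot h_{(0,1),(0,1)}$.
\end{example}

\begin{example}\label{yd}
Let $S$ be invertible and $\theta_H=S^2$. Let $M$ be a Yetter-Drinfeld module, that is, a left module and left comodule for which every $c_X$ is $H$-linear. Turn its left action $a$ into the right action $\phi_M=a(S^{-1},1)\psi_{H,M}^{-1}$. Since
\[
m(S^{-1},1)\psi^{-1}\Delta=m(1,S^{-1})\psi^{-1}\Delta=\eta\ve,
\]
a morphism out of $M\ot X$ is balanced if and only if it is invariant under the diagonal action.

Now $t_{H,H}=r_{H,M\ot H}(c_H,1)$. The factor $(c_H,1)$ is $H$-linear. Composition with $r_{H,M\ot H}$ preserves invariance, by Propositions \ref{descent} and \ref{pairs} for the pair $(\ve,\eta)$. Thus $p\,t_{H,H}$ is balanced, and $M$ is an AYD module in the sense of Remark \ref{twistedtriples}.
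\end{example}

\section{Hopf cyclic cohomology of connected braided Hopf algebras}\label{connected}

From now on $\cC$ is the category of Yetter-Drinfeld modules over a Hopf algebra with invertible antipode over a field $k$. This includes super and anyonic vector spaces and all diagonal braidings. We let $M$ be an AYD module, in the sense of Definition \ref{ayddef} or Remark \ref{twistedtriples}, with $r_{H,M}$ invertible.

Put $\Theta=\tau_n^{n+1}$ on $C^n(H,M)$. Following \cite{kp}, we define $HH^*(H,M)$, $HC^*(H,M)$ and $HP^*(H,M)$ to be the Hochschild, cyclic and periodic cyclic cohomology of the cocyclic module $\ker(1-\Theta)$.

Let $\ve_i$ be the map on $C^n(H,M)=F(H^{n+1})$ induced by the counit on the $i$th copy of $H$, for $0\le i\le n$. Thus $\sigma_i=\ve_{i+1}$. The normalized subspaces $N^n=\bigcap_{i\ge1}\ker\ve_i$ carry two differentials,
\[
b=\sum_i(-1)^i\delta_i:N^n\to N^{n+1},\qquad d=\ve_0:N^n\to N^{n-1},
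\]
with $d=0$ on $N^0$. The \emph{Karoubi operator} $\kappa=1-bd-db$ commutes with both. The following identities are known \cite{dk,cq,get}; we include the short proof.

\begin{lemma}\label{karoubi}
\begin{enumerate}
\item[(a)] The subspace $N^n\cap\ker d$ is stable under $\tau_n$. On it, $\kappa=(-1)^n\tau_n$ and $\kappa^{n+1}=\Theta$.
\item[(b)] $(\kappa^{n+1}-\Theta)N^n\subset bN^{n-1}$.
\item[(c)] $(\kappa^n-\Theta)(\kappa^{n+1}-\Theta)=0$ on $N^n$.
\end{enumerate}
\end{lemma}

\begin{proof}
On $C^n(H,M)$ we have $\ve_0\delta_0=1$, $\ve_0\delta_i=\delta_{i-1}\ve_0$ for $1\le i\le n$, and $\ve_0\delta_{n+1}=\tau_n$. Hence
\[
1-b\ve_0-\ve_0b=(-1)^n(\tau_n-\delta_n\ve_0).
\]
Together with $\ve_i\tau_n=\tau_{n-1}\ve_{i+1}$ for $i<n$ and $\ve_n\tau_n=\ve_0$, this gives (a).

Let $D^n=\sum_{i=1}^n\operatorname{im}\delta_i$. The normalization theorem gives $C^\bullet(H,M)=N\oplus D$ as complexes for $b$. It follows that $\sum_{i=0}^n\operatorname{im}\delta_i=D^n\oplus bN^{n-1}$. This subspace is stable under $\tau_n$, and modulo it the operator displayed above equals $(-1)^n\tau_n$. This gives (b).

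By (b) in degree $n-1$, we have $(\kappa^n-\Theta)b=b(\kappa^n-\Theta)=0$ on $N^{n-1}$. With (b) in degree $n$ this gives (c).
\end{proof}

Let $\overline N=N\cap\ker(1-\Theta)$, and write $\overline{\Tor}{}^H_n(M,k)$ for $H_n(\overline N,d)$.

\begin{proposition}\label{casimir}
We have $H^*(N,b)=\Cotor_H^*(k,M)$ and $H_*(N,d)=\Tor^H_*(M,k)$, and $\Theta$ acts as the identity on both. If $\Theta$ is semisimple, then
\[
HH^*(H,M)=\Cotor^*_H(k,M),\qquad \overline{\Tor}{}^H_*(M,k)=\Tor^H_*(M,k).
\]
\end{proposition}

\begin{proof}
The maps $r_{H^n,M}:H^n\ot M\to M\ot H^n$ identify the cobar complex with $C^\bullet(H,M)$. For the last face this uses Lemma \ref{rotlemma}(b) and the fact that $\rho$ is rotational. For the other faces it is naturality.

The simplicial module $H^{\bullet+1}$, with faces given by $\ve$ and degeneracies by $\Delta$, is a resolution of $k$ with contracting homotopy $(\eta,1)$. Its terms are free modules, by the proof of Lemma \ref{split}. The complex $(N,d)$ is the normalization of $F(H^{\bullet+1})$, so it computes $\Tor$.

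The operator $\kappa$ is homotopic to $1$ for both differentials. By Lemma \ref{karoubi}(a) and (b), $\Theta$ and $\kappa^{n+1}$ induce the same map on each homology, so $\Theta$ acts as the identity. If $\Theta$ is semisimple, then $N=\overline N\oplus(1-\Theta)N$. On the second summand $1-\Theta$ is invertible, so this summand is acyclic for both differentials.
\end{proof}

Connes' operator is $B=\sum_{j=0}^{n-1}((-1)^{n-1}\tau_{n-1})^j\,\ve_0\,(1-(-1)^n\tau_n)$, and $HP^*(H,M)$ is the cohomology of $b+B$ on the $\mathbb Z/2$-graded space $\bigoplus_n\overline N{}^n$; see \cite{lod}. Since $\ve_0\tau_n=\tau_{n-1}\ve_1$ vanishes on $N^n$, Lemma \ref{karoubi}(a) gives
\begin{equation}\label{B}
B=\sum_{j=0}^{n-1}\kappa^jd\quad\text{on }\overline N{}^n .
\end{equation}

\begin{theorem}\label{tor}
Let $k$ have characteristic zero. The mixed complex $(\overline N,b,B)$ has a direct summand $P$, with $b$-acyclic complement, such that
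\[
H_*(P,B)=\overline{\Tor}{}^H_*(M,k).
\]
Suppose further that one of the following holds, with gradings and filtrations by subobjects and preserved by the structure maps and by $r_{H,M}$.
\begin{enumerate}
\item[(i)] $H=\bigoplus_{w\ge0}H_w$ is graded with $H_0=k$, and $M$ is graded and bounded below.
\item[(ii)] $H$ and $M$ have exhaustive increasing filtrations indexed by $\mathbb N$, with $H_{\le0}=k$; the operator $\Theta$ is semisimple; and $\Tor_n^{\gr H}(\gr M,k)=0$ for large $n$.
\end{enumerate}
Then there is a convergent spectral sequence
\[
E^1_n=\overline{\Tor}{}^H_n(M,k)\;\Longrightarrow\;HP^{\,n\bmod2}(H,M),
\]
whose $j$th differential raises $n$ by $2j-1$. In case \textup{(i)} it preserves the weight $w$.
\end{theorem}

\begin{proof}
\textbf{Step 1: the summand.} By Lemma \ref{karoubi}, $\kappa=1$ on $\overline N{}^0$, and $\kappa$ is annihilated by $(x^n-1)(x^{n+1}-1)$ on $\overline N{}^n$. For $n\geq1$ this polynomial has $1$ as a root of multiplicity exactly two. Thus
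\[
\overline N=P\oplus P',\qquad P=\ker(1-\kappa)^2,\quad P'=\operatorname{im}(1-\kappa)^2,
\]
and $1-\kappa$ is invertible on $P'$. Both summands are stable under $b$, $d$ and $B$. Since $1-\kappa=bd+db$, the summand $P'$ is acyclic for $b$ and for $d$.

Acyclicity for $b$ implies that $P'$ does not contribute to $HP^*$. Indeed, the top component of a $(b+B)$-cocycle in $P'$ has the form $by$, and subtracting $(b+B)y$ lowers the top degree.

On $dP^n$ we have $(\kappa-1)^2=0$, and $\kappa^n=1$ by Lemma \ref{karoubi}(a). So $\kappa=1$ there, and \eqref{B} gives $B=nd$ on $P^n$. Consequently
\[
H_*(P,B)=H_*(P,d)=H_*(\overline N,d).
\]

\textbf{Step 2: the graded case.} We have $N^n=M\ot(\ker\ve)^{\ot n}$, and $\ker\ve$ lies in positive weights. So $P$ is the direct sum over the weights of bounded mixed complexes. The periodic bicomplex of a bounded mixed complex has finitely many terms in each total degree. Hence its spectral sequence with first differential $B$ converges. This is the required spectral sequence.

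\textbf{Step 3: the filtered case.} The projection of $N$ onto $P$ preserves every subspace of $N^n$ that is stable under $\Theta$ and $\kappa$. So $P$ is a filtered direct summand of $N$, and each $P_{\le j}$ is a bounded mixed complex.

The isomorphism $\omega$ and the homotopy $(\eta,1)$ respect the filtrations. Therefore $(\gr N,d)$ computes $\Tor^{\gr H}(\gr M,k)$. Choose $n_0$ such that this vanishes in degrees $n>n_0$. Since $B=nd$ on $P^n$, induction on $j$ gives $H_n(P_{\le j},B)=0$ for $n>n_0$.

Let $Q_j\subset P_{\le j}$ be the mixed subcomplex equal to $P^n_{\le j}$ in degrees $n>n_0$, to $BP_{\le j}^{n_0+1}$ in degree $n_0$, and to zero below. It is bounded and $B$-acyclic, so it has no periodic cohomology. The union $Q=\bigcup_jQ_j$ is then $B$-acyclic and has no periodic cohomology either. Thus the bounded mixed complex $P/Q$ has the same $B$-homology and periodic cohomology as $P$. We conclude as in Step 2.
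\end{proof}

\section{Tensor algebras and quantum groups}\label{examples}

In this section $k$ has characteristic zero, $\theta_H=S^2$, and $M=k$ is the coefficient given by the pair $(\ve,\eta)$. We omit $M$ from the notation. By \eqref{fullturn}, $\Theta$ is induced on $k\ot_HX$ by the twist of $X$.

\begin{theorem}\label{tensor}
Let $V$ be any object of $\cC$, and let $T(V)$ be its tensor algebra with $V$ primitive. Then
\[
HP^0(T(V))=k,\qquad HP^1(T(V))=V .
\]
\end{theorem}

\begin{proof}
Put $H=T(V)$ and give $V$ the twist $S^2|_V=1$. Both $H^{\bullet+1}$ and $0\to H\ot V\to H$ are resolutions of $k$ by free modules $H\ot U$ with $U$ in $\Ctw$, and both are split in $\Ctw$. By the comparison theorem of relative homological algebra they are homotopy equivalent, through $H$-linear maps that commute with the twists and preserve weight.

Apply $k\ot_H-$ and then take $\ker(1-\Theta)$. The second resolution becomes the zero map $V\to k$, on which $\Theta=1$. So $\overline{\Tor}$ consists of $k$ in degree and weight $0$ and of $V$ in degree and weight $1$. The differentials of Theorem \ref{tor} preserve weight, so they vanish.
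\end{proof}

The Hochschild theory is much larger. By \cite{etw}, the cobar complex of $T(V)$ computes homology of braid groups with twisted coefficients.

\begin{corollary}\label{pure}
Let $H$ be connected and graded, with $\Theta$ semisimple. Suppose that in each weight $\Tor^H_n(k,k)$ is nonzero only for $n$ of one parity, as happens when $H$ is Koszul. Then
\[
HP^i(H)\cong\bigoplus_{n\equiv i\ (\mathrm{mod}\ 2)}\Tor_n^H(k,k).
\]
The same holds with weights refined by any further grading of $H$.
\end{corollary}

\begin{proof}
The differentials in Theorem \ref{tor} are odd and preserve all the gradings. Now apply Proposition \ref{casimir}.
\end{proof}

\begin{example}
Let $H$ be $\mathbb N^l$-graded and generated by primitive elements $x_1,\dots,x_l$ of the standard degrees, with $\psi(x_i\ot x_j)=q_{ij}x_j\ot x_i$. The scalars
\[
\theta_a=\prod_{i,j}q_{ij}^{a_ia_j}\prod_iq_{ii}^{-a_i}\qquad(a\in\mathbb Z^l)
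\]
define a twist on graded spaces. It agrees with $S^2$ on the generators, hence on $H$. So $\Theta$ acts in degree $a$ by $\theta_a$ and is semisimple. By Proposition \ref{casimir}, $\Tor^H$ and $\Cotor_H$ vanish in every degree with $\theta_a\neq1$. This is a form of Kostant's Casimir argument; a statement of this kind for pre-Nichols algebras is used in \cite{xio}.

Now let $H=U_q(\mathfrak n_-)$, for a symmetrizable Kac-Moody algebra and transcendental $q\in\mathbb C$. By \cite{hk}, the trivial module has a resolution whose $n$th term is the sum of the Verma modules with highest weights $w\cdot0$, where $w$ runs through the Weyl group elements of length $n$. These modules are free of rank one over $H$, and the weights $w\cdot0$ are distinct. By Corollary \ref{pure}, $HP^i(U_q(\mathfrak n_-))$ has a basis indexed by the Weyl group elements of length congruent to $i$ modulo $2$.
\end{example}

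\begin{remark}
Semisimplicity of $\Theta$ is needed for $\overline N\subset N$ to be a quasi-isomorphism. In weight $2$, the complex $(N,b)$ of $T(V)$ is $-(1+\psi):V^2\to V^2$, and $\Theta=\psi^2$. If $\psi$ has a nontrivial Jordan block with eigenvalue $-1$, its eigenvector gives a nonzero class in $H^2(\overline N,b)$ that vanishes in $H^2(N,b)$.

Connectedness is needed in Theorem \ref{tor}. For the group algebra of $\mathbb Z$ we have $HP^0=k$ and $HP^1=0$, while $\Tor$ has Euler characteristic zero.

The spectral sequence does not always degenerate. For the algebra of polynomial functions on a unipotent group with Lie algebra $\mathfrak g$, it starts from $\bigwedge\mathfrak g^*$ and its limit is $H^*(\mathfrak g)$ by \cite{cm}. We do not know whether it degenerates for all Nichols algebras with semisimple $\Theta$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{am} S. E. Akrami and S. Majid, Braided cyclic cocycles and nonassociative geometry, \emph{J. Math. Phys.} 45 (2004), 3883--3911.

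\bibitem{bar} I. Bartulovi\'c, On the braided Connes-Moscovici construction, arXiv:2205.15641.

\bibitem{bs} G. B\"ohm and D. \c Stefan, (Co)cyclic (co)homology of bialgebroids: an approach via (co)monads, \emph{Comm. Math. Phys.} 282 (2008), 239--286.

\bibitem{cm} A. Connes and H. Moscovici, Hopf algebras, cyclic cohomology and the transverse index theorem, \emph{Comm. Math. Phys.} 198 (1998), 199--246; Cyclic cohomology and Hopf algebra symmetry, \emph{Lett. Math. Phys.} 52 (2000), 1--28.

\bibitem{cra} M. Crainic, Cyclic cohomology of Hopf algebras, \emph{J. Pure Appl. Algebra} 166 (2002), 29--66.

\bibitem{cq} J. Cuntz and D. Quillen, Operators on noncommutative differential forms and cyclic homology, in \emph{Geometry, Topology, and Physics for Raoul Bott}, International Press, 1995.

\bibitem{dk} W. G. Dwyer and D. M. Kan, Normalizing the cyclic modules of Connes, \emph{Comment. Math. Helv.} 60 (1985), 582--600.

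\bibitem{etw} J. S. Ellenberg, T. Tran and C. Westerland, Fox-Neuwirth-Fuks cells, quantum shuffle algebras, and Malle's conjecture for function fields, arXiv:1701.04541.

\bibitem{get} E. Getzler, The Dold-Kan theorem for paracyclic modules, arXiv:2602.08158.

\bibitem{hkrs} P. M. Hajac, M. Khalkhali, B. Rangipour and Y. Sommerh\"auser, Hopf-cyclic homology and cohomology with coefficients, \emph{C. R. Math. Acad. Sci. Paris} 338 (2004), 667--672.

\bibitem{hks} M. Hassanzadeh, M. Khalkhali and I. Shapiro, Monoidal categories, 2-traces, and cyclic cohomology, \emph{Canad. Math. Bull.} 62 (2019), 293--312.

\bibitem{hk} I. Heckenberger and S. Kolb, On the Bernstein-Gelfand-Gelfand resolution for Kac-Moody algebras and quantized enveloping algebras, \emph{Transform. Groups} 12 (2007), 647--655.

\bibitem{kal} D. Kaledin, Trace theories and localization, \emph{Contemp. Math.} 643 (2015), 227--262.

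\bibitem{kp} M. Khalkhali and A. Pourkia, Hopf cyclic cohomology in braided monoidal categories, \emph{Homology Homotopy Appl.} 12 (2010), 111--155; arXiv:0807.3890.

\bibitem{kr} M. Khalkhali and B. Rangipour, A note on cyclic duality and Hopf algebras, arXiv:math/0310088.

\bibitem{lod} J.-L. Loday, \emph{Cyclic Homology}, second edition, Springer, 1998.

\bibitem{maj} S. Majid, Algebras and Hopf algebras in braided categories, in \emph{Advances in Hopf Algebras}, Dekker, 1994, 55--105.

\bibitem{pou} A. Pourkia, A note on Hopf cyclic cohomology in non-symmetric monoidal categories, arXiv:1407.4078.

\bibitem{sha} I. Shapiro, Hopf-cyclic coefficients in the braided setting, arXiv:2305.07739.

\bibitem{som} Y. Sommerh\"auser, \emph{Yetter-Drinfel'd Hopf Algebras over Groups of Prime Order}, Lecture Notes in Math. 1789, Springer, 2002.

\bibitem{xio} R. Xiong, Pre-Nichols algebras and generation of pointed Hopf algebras in positive characteristic, arXiv:2610.25242.

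\end{thebibliography}

\end{document}
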